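\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\vev}[1]{\langle #1\rangle}

\title{Dimensional shifts and reduction to a single scalar integral\\ for multi-loop amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the dimensional shifts of one scalar integral supply all master integrals of a Feynman graph, including those of its subtopologies. Every tensor integral is a rational combination of $I(d),I(d+2),\dots,I(d+2R-2)$, where $R$ is the number of master integrals. This holds at any loop order for independent masses and arbitrary external momenta, and for massless lines with generic off-shell momenta. At one loop it also holds with lightlike legs. The coefficients are fixed by algebraic expansions at the critical points of the Lee--Pomeransky polynomial.
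\end{abstract}

\section{Introduction}

Predictions that match the precision of collider measurements need amplitudes with several loops and several mass scales. The many tensor integrals in such an amplitude must be expressed through a small set of master integrals. At one loop this set is known before the calculation starts. At higher loops it is usually found case by case, from a large system of integration-by-parts (IBP) identities \cite{CT,Laporta}.

The one-loop structure is especially clear in the unitarity method of Anastasiou, Britto, Feng, Kunszt and Mastrolia \cite{ABFKM}. There a four-dimensional cut integration turns any numerator into polynomials in a mass parameter, that is, into scalar integrals in $d+2k$ dimensions. Recursion and reduction identities then bring these back to $d$ dimensions. Closed formulas, numerical methods and generating functions for one-loop coefficients have followed \cite{BF,GKM,Feng}.

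Parts of this structure are known at higher loops. Tarasov \cite{Tarasov} traded numerators for shifted dimensions together with raised propagator powers. Both kinds of shift enter the quasi-finite bases of \cite{MPS}. Dimensional recurrences are used to evaluate master integrals once a basis has been found \cite{Lee}. Operators that combine a dimensional shift with the contraction of a line were recently constructed for one-loop and banana graphs \cite{BGH}.

The number of master integrals is related to critical points \cite{LP}, although this count can fail in degenerate cases \cite{CFPS}. For generic propagator powers it is an Euler characteristic \cite{BBKP}. The work closest to ours is that of Matsubara-Heo and Telen \cite{MT}. For generic powers, they lift a basis of the coordinate ring of the critical points to a basis of integrals. Wang and Yang \cite{WY} build an efficient reduction at integer powers on the same kind of ring. In both approaches the basis is computed anew for each graph. The use of saddle points at large $d$ to obtain reduction coefficients is due to Baikov \cite{Baikov}, and has been developed through residue pairings in \cite{MP,BCP}.

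In this paper we give one explicit basis that works at every loop order. Let $G$ be a one-particle irreducible graph in one of the following classes.
\begin{itemize}
\item[(A)] Every line has an independent mass. The external invariants take any fixed values, which may be on shell or degenerate.
\item[(B)] External momenta enter at a set $V$ of vertices, and their invariants are constrained only by momentum conservation. Each line has an independent mass, or is massless with both ends in $V$.
\item[(C)] The graph has one loop, and each entry of its symmetric Cayley matrix is zero or an independent variable.
\end{itemize}
Class (C) contains all the massless bubbles, triangles, boxes and pentagons of \cite{ABFKM}. Let $I(d)$ be the scalar integral of $G$ with unit propagator powers, and let $R$ be the number of master integrals, defined in Section 2.1. We prove that every integral $\mathcal I$ of $G$ or of its subtopologies, with any numerator and any integer powers, satisfies
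\begin{equation}
\mathcal I=\sum_{k=0}^{R-1}c_k\,I(d+2k), \label{main}
\end{equation}
with $c_k$ rational in $d$ and the kinematics. No IBP relation connects the $R$ integrals on the right. We also obtain a second basis, with one tower of shifted scalar integrals for each sector. This is the all-loop form of the recursion and reduction identities of \cite{ABFKM}. To our knowledge, it has not been shown before that dimensional shifts alone give a basis for general graphs.

The result concerns the structure of the reduction, and we make no claim about computing time. Equal masses, and massless multi-loop graphs with lightlike legs, lie outside the three classes.

In Section 2 we set up the parametric integrals. In Section 3 we show that the dimensional shift takes a different value at every critical point of every sector. In Section 4 we derive the two bases and the equations for the coefficients. Section 5 contains examples and the comparison with \cite{ABFKM}. Appendix A supplies kinematic details, and Appendix B shows that some condition on the kinematics is necessary.

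\section{The dimensional shift method}

\subsection{Parametric form of the integrals}

Let $G$ have $n$ lines and $L\geq1$ loops. In Euclidean signature, with $l_e$ the momentum of line $e$, we define
\begin{equation}
I_\nu(d)[N]=\int\prod_{i=1}^L\frac{d^d\ell_i}{\pi^{d/2}}\;\frac{N}{\prod_e(l_e^2+m_e^2)^{\nu_e}} .
\end{equation}
The \emph{family} of $G$ consists of these integrals with $\nu\in\mathbb Z^n$, with $N$ a polynomial in the loop momenta, and with $d$ shifted by any even integer. Products of the $(-2\eps)$-dimensional components are allowed in $N$. We omit $N$ when it equals one.

Let $U$ and $F$ be the Symanzik polynomials, of degrees $L$ and $L+1$ in the parameters $\alpha_e$. We write
\begin{equation}
\G=U+F,\qquad u=\frac1\G,\qquad \Psi=\ln\G,\qquad \theta_e=\alpha_e\partial_e,\qquad \hbar=-\frac2d ,
\end{equation}
where $\partial_e=\partial/\partial\alpha_e$. The independent kinematic variables are called $z_i$. We put $\K=\K_0(z)$, where $\K_0$ is generated over $\mathbb Q$ by any invariants that are held fixed. For $q$ in the ring $\cO=\K[\alpha,u]$, or in $\cO[\alpha^{-1}]$, define
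\begin{equation}
J[q]=\frac{\Gamma(d/2)}{\Gamma(\sigma)\prod_e\Gamma(\nu_e)}\int_{\mathbb R_+^n}d^n\alpha\;\alpha^{\nu-1}\,q\,\G^{-d/2},\qquad \sigma=\frac{(L+1)d}{2}-\sum_e\nu_e .
\end{equation}
The Lee--Pomeransky representation \cite{LP} states that $J[1]=I_\nu(d)$. Shifting its arguments gives
\begin{equation}
J[\alpha^\gamma u^k]=\frac{(\sigma)_{(L+1)k-|\gamma|}\,\prod_e(\nu_e)_{\gamma_e}}{(d/2)_k}\;I_{\nu+\gamma}(d+2k), \label{shift}
\end{equation}
where $(x)_j=\Gamma(x+j)/\Gamma(x)$. Thus multiplication by $u$ is the dimensional shift. The integrals are defined by meromorphic continuation in $(\nu,d)$. For generic $d$, the function $I_\nu(d)$ is regular at integer $\nu$, and its value there is the dimensionally regularized integral (see Appendix A).

Fix a vector $\nu^0$ of positive integers. Multiplying numerator and denominator by propagators, we can arrange that any member of the family has $\nu_e\geq\nu^0_e$ for all $e$. Tarasov's formula \cite{Tarasov} expresses such an integral as a finite sum of integrals $I_{\nu+\gamma}(d+2k)$ with all $\gamma_e\geq0$. Its coefficients are polynomial in $d$ and the external data. By (\ref{shift}), it is therefore enough to reduce $J[q]$ at $\nu=\nu^0$ for $q\in\cO$.

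Total derivatives integrate to zero \cite{BBKP}:
\begin{equation}
J[\nabla_e q]=0,\qquad \nabla_e=\theta_e\Psi+\hbar(\theta_e+\nu_e). \label{ibp}
\end{equation}
Treat $\nu$ and $d$ as indeterminates, and let $H$ be the quotient of $\K(d,\nu)\otimes\cO[\alpha^{-1}]$ by the images of all the $\nabla_e$. We use the following known result \cite[Theorem 1.2]{MT}, which builds on \cite{Huh,BBKP}. The dimension of $H$ over $\K(d,\nu)$ equals
\begin{equation}
R=\bigl|\chi\bigl((\mathbb C^*)^n\setminus\{\G=0\}\bigr)\bigr| ,
\end{equation}
where $\chi$ is the Euler characteristic at generic $z$. It also equals the number of solutions, counted with multiplicity, of
\begin{equation}
\theta_e\Psi+\delta_e=0\quad(e=1,\dots,n),\qquad \G\prod_e\alpha_e\neq0, \label{deformed}
\end{equation}
for indeterminate $\delta_e$.

By an \emph{IBP relation} at $\nu^0$ we mean the result of setting $\nu=\nu^0$ in an identity $\sum_j b_jq_j=0$ in $H$, with $b_j\in\K[d,\nu]$ and $q_j\in\cO$. Independence of master integrals is always meant in this sense.

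\subsection{Recovering the parameters from the kinematics}

The polynomial $F$ is linear in the kinematic variables, so we can write
\begin{equation}
\frac FU=f_0(\alpha)+\sum_i z_i\varphi_i(\alpha),\qquad \kappa=\frac U\G .
\end{equation}
Differentiation in $z_i$ and Euler's relation give
\begin{equation}
\frac{\partial\Psi}{\partial z_i}=\kappa\varphi_i,\qquad \sum_e\theta_e\Psi=L+1-\kappa . \label{euler}
\end{equation}

The three classes share one property. For every line there is an identity of rational functions
\begin{equation}
\alpha_e=g_e\,\theta_e\Psi+t_e(z,\varphi,\G,\kappa), \label{recover}
\end{equation}
where $t_e$ is a polynomial and $g_e$ is one of $0$, $\alpha_e$, $\G$. We check this in each case.
\begin{itemize}
\item If line $e$ has an independent mass, then $z_i=m_e^2$ has $\varphi_i=\alpha_e$. We take $g_e=0$ and $t_e=\varphi_i$.
\item For a massless line in class (B), the identity holds with $g_e=\alpha_e$. It is derived in Appendix A, equation (\ref{masslessline}).
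\item In class (C) we have $U=\sum_e\alpha_e$ and $F=\frac12\sum Y_{ee'}\alpha_e\alpha_{e'}$, with $Y$ the Cayley matrix. Then
\[
\alpha_e=\G\,\theta_e\Psi-\kappa\G\sum_{e'}Y_{ee'}\frac{\alpha_e\alpha_{e'}}U ,
\]
and each nonzero term of the sum is a constant multiple of some $z_i\varphi_i$.
\end{itemize}

\section{Identifying sectors: critical points}

A \emph{critical point} is a solution $a$ of
\begin{equation}
\theta_e\Psi=0\quad(e=1,\dots,n),\qquad\G\neq0, \label{crit}
\end{equation}
with coordinates in an extension field of $\K$. Some coordinates may vanish. We write $T(a)=\{e:a_e=0\}$ and call its complement $S(a)$. Setting $\alpha_e=0$ contracts line $e$, so (\ref{crit}) collects the critical points of all sectors at once. By (\ref{euler}), every critical point has $\kappa=L+1$. In particular $U(a)\neq0$, and the $\varphi_i(a)$ are finite.

\subsection{Critical values}

Let $D$ be a derivation of the field $\K(a)$ that vanishes on $\K_0$. The chain rule gives
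\begin{equation}
\frac{D\G}{\G}=\sum_e\partial_e\Psi\;Da_e+\kappa\sum_i\varphi_i\,Dz_i . \label{chain}
\end{equation}
Each term of the first sum vanishes, because either $a_e=0$ or $\partial_e\Psi=0$. This is the familiar rule for differentiating a stationary value.

First let $D$ vanish on all of $\K$. Then $Du(a)=0$. In characteristic zero, an element annihilated by all such derivations is algebraic over $\K$. Hence $u(a)$ is an algebraic function of $z$.

Next let $D$ extend $\partial/\partial z_i$. We find
\begin{equation}
\varphi_i(a)=-\frac1{L+1}\,\frac{1}{u(a)}\frac{\partial u(a)}{\partial z_i}. \label{gradient}
\end{equation}
Inserting this in (\ref{recover}), where $\theta_e\Psi=0$, expresses every $a_e$ through the algebraic function $u(a)$ and its derivatives. So every solution of (\ref{crit}) is algebraic over $\K$, which means that the solution set is finite. Moreover, two solutions with the same $u(a)$ coincide. We have shown:

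\medskip\noindent
\emph{There are finitely many critical points, and $u$ takes a different value at each of them.}
\medskip

The critical values are thus the simple roots of the polynomial
\begin{equation}
P(u)=\prod_a\bigl(u-u(a)\bigr)\in\K[u]. \label{charpoly}
\end{equation}
By (\ref{gradient}), $\varphi_i=\partial_{z_i}P/\bigl((L+1)\,u\,\partial_uP\bigr)$ at each root. So $P$ alone determines the critical points.

\subsection{Nondegeneracy}

Fix a critical point $a$, write $S=S(a)$ and $T=T(a)$, and define
\begin{equation}
M_{ee'}=\partial_e\partial_{e'}\Psi(a)\quad(e,e'\in S),\qquad \omega_e=\partial_e\Psi(a)\quad(e\in T).
\end{equation}

\medskip\noindent
{\bf Directions within the sector:}

Suppose $Mv=0$, and let $\partial_v=\sum_{e\in S}v_e\partial_e$. At the point $a$ we have $\partial_v\G=0$ and $\partial_v(\theta_e\Psi)=0$ for every $e$. By (\ref{euler}), $\partial_v\kappa=0$ as well. Differentiating the equations $\partial_e\Psi(a)=0$ for $e\in S$ with respect to $z_i$ gives
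\[
\sum_{e'\in S}M_{ee'}\frac{\partial a_{e'}}{\partial z_i}=-\partial_e(\kappa\varphi_i).
\]
Contracting with $v$ and using the symmetry of $M$, we get $\partial_v\varphi_i=0$ for all $i$. Now apply $\partial_v$ to (\ref{recover}). The right side vanishes at $a$, so $v_e=0$ for all $e\in S$. Hence $M$ is invertible.

\medskip\noindent
{\bf Directions leaving the sector:}

Let $\K'$ be generated over $\K_0$ by those $z_i$ that occur in $\G|_{\alpha_T=0}$. Since $M$ is invertible, $a$ is an isolated solution of equations defined over $\K'$. It is therefore algebraic over $\K'$. For $e\in T$, the quantity $\partial_e\G(a)$ is an affine function of the remaining $z_i$, with coefficients algebraic over $\K'$. It is nonzero as soon as one coefficient is nonzero.

If line $e$ has an independent mass, the coefficient of $m_e^2$ is $U(a)\neq0$. If it is a massless line of class (B) with ends $v,w$, the coefficient of $-p_v\cdot p_w$ is also $U(a)$, by (\ref{masslike}). In class (C) we have $\partial_e\G(a)=1+\sum_{e'\in S}Y_{ee'}a_{e'}$, and none of these $Y_{ee'}$ occurs in $\G|_{\alpha_T=0}$. The constant term is then one. In all cases $\omega_e\neq0$.

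\medskip
The Jacobian matrix $\partial_{e'}(\theta_e\Psi)$ at $a$ is block triangular, with diagonal blocks $(a_eM_{ee'})$ and $\mathrm{diag}(\omega_e)$. It is therefore invertible.

\subsection{Counting}

We now compare (\ref{crit}) with the deformed system (\ref{deformed}). We have to exclude solutions that run to infinity, or to $\G=0$, as $\delta\to0$.

Put $\delta_e=\tau\xi_e$, with $\tau$ and $\xi_e$ indeterminates. Each solution $a$ of (\ref{deformed}) is a vector of Puiseux series in $\tau$, with coefficients algebraic over $\K(\xi)$. We call a series bounded if it has no negative powers of $\tau$. By (\ref{euler}), $\kappa=L+1+\sum_e\delta_e$. The chain rule (\ref{chain}) becomes
\begin{equation}
\frac{D\G}\G+\sum_e\delta_e\frac{Da_e}{a_e}=\kappa\sum_i\varphi_i\,Dz_i . \label{chain2}
\end{equation}

Take $D=\partial/\partial z_i$, acting on the coefficients of the series. The logarithmic derivative of any nonzero series is bounded, so every $\varphi_i$ is bounded.

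Take $D=\tau\,\partial/\partial\tau$. The right side of (\ref{chain2}) is zero, and the sum on the left is $O(\tau)$. The constant term of $D\G/\G$ is the leading exponent of $\G$, which must therefore be zero. So $\G$ has a finite, nonzero limit.

Finally, (\ref{recover}) reads $a_e+\delta_eg_e=t_e$, and $t_e$ is now known to be bounded. For each of the three choices of $g_e$, it follows that $a_e$ is bounded.

Every solution of (\ref{deformed}) thus tends to a critical point. Conversely, the Jacobian at a critical point is invertible. By the implicit function theorem, exactly one solution of $\theta_e\Psi+\delta_e=0$ tends to it, and this solution is simple. Its coordinates are nonzero because $\delta_e\neq0$. With the result quoted in Section 2.1, we conclude:

\medskip\noindent
\emph{The number of critical points is $R=\dim H$.}
\medskip

We write $r_T$ for the number of critical points with $T(a)=T$, so that $\sum_Tr_T=R$.

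\section{Recursion and reduction}

\subsection{Expansion at a critical point}

To each critical point we attach a linear functional, the formal saddle-point expansion of $J$. These functionals take over the role of the cuts in \cite{ABFKM}. Substitute
\[
\alpha_e=a_e+\sqrt\hbar\,y_e\quad(e\in S),\qquad \alpha_e=\hbar\,w_e\quad(e\in T).
\]
Then
\[
\frac{\Psi-\Psi(a)}\hbar=\frac12\,y^{\mathsf T}My+\sum_{e\in T}\omega_ew_e+\mathcal R,\qquad \mathcal R=O(\sqrt\hbar).
\]
For $q\in\cO[\alpha^{-1}]$, expand
\[
q\;e^{\mathcal R}\prod_{e\in S}(\alpha_e/a_e)^{\nu_e-1}
\]
in powers of $\sqrt\hbar$. Replace each monomial in $y$ by its Gaussian moment with covariance $-M^{-1}$. Replace $w_e^j$, for $j\in\mathbb Z$, by $(\nu_e)_j(-\omega_e)^{-j}$. Section 3.2 guarantees that these moments exist. We call the result $\vev q_a$. Odd powers of $\sqrt\hbar$ come with odd monomials in $y$, so they drop out.

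The moments obey the rules of integration by parts for the weights $e^{y^{\mathsf T}My/2}$ and $w_e^{\nu_e-1}e^{\omega_ew_e}$. Also, $\nabla_eq$ multiplied by $\alpha^{\nu-1}\G^{1/\hbar}$ is a total derivative. Therefore $\vev{\nabla_eq}_a=0$, order by order in $\hbar$. We obtain a $\K(d,\nu)$-linear map from $H$ to Laurent series in $\hbar$.

If $q\in\cO[\hbar]$, only moments with $j\geq0$ occur, and these are polynomial in $\nu$. Thus
\begin{equation}
\vev q_a\in\overline\K[\nu][[\hbar]],\qquad \vev q_a\big|_{\hbar=0}=q(a)\big|_{\hbar=0}. \label{leading}
\end{equation}

\subsection{Reading off the coefficients}

Let $q_1,\dots,q_R\in\cO[\hbar]$ satisfy
\begin{equation}
\det\bigl(q_j(a)\bigr)\big|_{\hbar=0}\neq0. \label{criterion}
\end{equation}
By (\ref{leading}), the matrix $\vev{q_j}_a$ is invertible over $\overline\K[\nu][[\hbar]]$. The $q_j$ are then independent in $H$, and by Section 3.3 they form a basis. For any $q\in\cO[\hbar]$ we have $q=\sum_jc_jq_j$ in $H$, with $c_j\in\K(d,\nu)$. The coefficients are the unique solution of the $R$ equations
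\begin{equation}
\vev q_a=\sum_{j=1}^Rc_j\,\vev{q_j}_a . \label{readout}
\end{equation}
In particular, the expansion of each $c_j$ in $\hbar$ lies in $\overline\K[\nu][[\hbar]]$.

\medskip\noindent
{\bf Integer propagator powers:}

We must show that the reduction survives at $\nu=\nu^0$. Write $c_j=A_j/B_j$ with $A_j,B_j\in\K[\nu,\hbar]$. Choose a line $\nu=\nu^0+\tau\eta$ on which no $B_j$ vanishes identically. Restrict to this line, and cancel the powers of $\tau$ common to $A_j$ and $B_j$.

The equation $A_j=B_jc_j$ holds in $\overline\K[\tau][[\hbar]]$. If $B_j$ vanished at $\tau=0$, so would $A_j$, contrary to the cancellation. So $c_j$ has a limit at $\tau=0$. This limit is rational in $d$, and its expansion solves (\ref{readout}) at $\nu^0$. The integrals are regular at $\nu^0$, and we obtain
\begin{equation}
J[q]=\sum_{j=1}^Rc_j\,J[q_j]\qquad\text{at }\nu=\nu^0. \label{reduction}
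\end{equation}

Suppose that an IBP relation at $\nu^0$ involved only the $q_j$. Apply the functionals to the identity in $H$ from which it comes, and set $\nu=\nu^0$. The matrix $\vev{q_j}_a$ remains invertible there, so the relation is trivial. Hence (\ref{criterion}) defines a basis of master integrals at every positive integer $\nu^0$.

Equation (\ref{readout}) gives the rational functions $c_j$ to any order in $1/d$, using only algebraic operations. We do not have an a priori bound on the order needed to reconstruct them. A procedure that always terminates is to solve $q-\sum_jc_jq_j=\sum_e\nabla_ex_e$ by linear algebra, allowing more and more monomials in $x_e$. We have shown that a solution exists and that its $c_j$ are unique.

\subsection{Reduction to a single scalar integral}

Choose the numerators $1,u,\dots,u^{R-1}$. The determinant in (\ref{criterion}) is the Vandermonde determinant of the critical values, which is nonzero by Section 3.1. Combining (\ref{reduction}) with (\ref{shift}), we arrive at our main result.

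\medskip\noindent
\emph{Let $G$ belong to class (A), (B) or (C), and let $\nu^0$ be any vector of positive integers. Every integral in the family of $G$ is a linear combination of
\begin{equation}
I_{\nu^0}(d),\quad I_{\nu^0}(d+2),\quad\dots,\quad I_{\nu^0}(d+2R-2), \label{basis}
\end{equation}
with coefficients rational in $d$ and the kinematics. These $R$ integrals satisfy no IBP relation.}
\medskip

For $\nu^0=(1,\dots,1)$ this is (\ref{main}). In class (A), the choice $\nu^0_e>d/2+R-1$ makes all members of the basis convergent.

At $\hbar=0$, equation (\ref{readout}) says that $\sum_kc_ku^k$ is the polynomial interpolating $q$ at the critical points. So the numerator is first replaced by a polynomial in $u$ that does not depend on $d$, and the higher orders then restore the dependence on $d$.

Taking $q=u^R$ gives a homogeneous recurrence of order $R$ for the scalar integral. No recurrence of lower order follows from IBP relations. In terms of the normalized integrals $J[u^k]$, its characteristic polynomial at $d=\infty$ is $P(u)$.

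\subsection{Reduction sector by sector}

Now take $\nu^0=(1,\dots,1)$, and let $I_T(d)$ be the scalar integral of the graph $G/T$ in which the lines of $T$ are contracted. Define
\[
\Delta_T=\prod_{e\in T}\Delta_e,\qquad \Delta_e=\partial_e\Psi+\hbar\,\partial_e .
\]
The operators $\Delta_e$ commute and preserve $\cO[\hbar]$. Expanding $\nabla_e(q/\alpha_e)$ shows that
\begin{equation}
\Delta_eq=-\hbar\,(\nu_e-1)\,\frac q{\alpha_e}\qquad\text{in }H. \label{pinch}
\end{equation}
In (\ref{shift}), the factor $\nu_e-1$ cancels against $(\nu_e)_{-1}$. Thus $\Delta_e$ lowers $\nu_e$ by one, and at $\nu^0$ the integral $J[\Delta_Tu^k]$ is $I_T(d+2k)$ times a nonzero rational function of $d$.

If $a_e\neq0$, then $\vev{q/\alpha_e}_a$ has coefficients polynomial in $\nu$ for $q\in\cO[\hbar]$. By (\ref{pinch}), at $\nu^0$ we get
\begin{equation}
\vev{\Delta_Tq}_a=0\qquad\text{unless }T\subseteq T(a). \label{cutproperty}
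\end{equation}
This is the property one expects of a cut through the lines $S(a)$.

Take the $R$ numerators $\Delta_Tu^k$ with $0\leq k<r_T$. At $\hbar=0$ their values are $u(a)^k\prod_{e\in T}\partial_e\Psi(a)$. The matrix in (\ref{criterion}) is block triangular with respect to inclusion. The diagonal block for $T$ is a Vandermonde matrix whose rows are multiplied by $\prod_{e\in T}\omega_e\neq0$. So (\ref{criterion}) holds.

By Section 2.1, an integral of $G/T$ is a combination of integrals $J[\Delta_Tq]$. For these, (\ref{cutproperty}) makes the left side of (\ref{readout}) vanish whenever $T(a)\not\supseteq T$. Triangularity then forces the coefficients of all sectors $T'\not\supseteq T$ to vanish. We have proved the second form of the result.

\medskip\noindent
\emph{The scalar integrals $I_T(d+2k)$ with $0\leq k<r_T$ are a basis of master integrals. Any integral of $G/T$ reduces to those with $T'\supseteq T$.}
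\medskip

In particular, for every integer $j$,
\begin{equation}
I_T(d+2j)=\sum_{k<r_T}F^{(j,k)}_{T\to T}\,I_T(d+2k)+\sum_{T'\supsetneq T}\ \sum_{k<r_{T'}}F^{(j,k)}_{T\to T'}\,I_{T'}(d+2k), \label{recred}
\end{equation}
with rational form factors $F$ fixed by (\ref{readout}). The first sum is the recursion within a sector, and the second is the reduction to its subsectors.

\section{Examples}

We first recover the form factors of \cite{ABFKM}. We then show explicitly, at one and two loops, how the subtopologies are obtained from the top-level scalar integral.

\subsection{One-loop polygons}

Suppose that $Y$ is invertible, and put $b=Y^{-1}(1,\dots,1)^{\mathsf T}$ and $\beta=\sum_eb_e$. If $\beta$ and all $b_e$ are nonzero, the top sector has the single critical point $a=-b$, with $u(a)=-2/\beta$. Equation (\ref{recred}) is then a first-order recursion. It is the identity of Bern, Dixon and Kosower \cite{BDK},
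\begin{equation}
I(d)=\sum_eb_e\,I_{\{e\}}(d)+(n-1-d)\,\beta\,I(d+2). \label{bdk}
\end{equation}

In $d=4-2\eps$, a numerator $(\mu^2)^j$ gives $(-\eps)_j\,I(d+2j)$. Let $K^2$ be the Minkowskian cut invariant. Iterating (\ref{bdk}), the coefficient of $I(d)$ in the integral with numerator $(4\mu^2/K^2)^j$ is
\begin{equation}
\frac{(-\eps)_j}{\bigl(\frac{5-n}2-\eps\bigr)_j}\left(\frac{u(a)}{K^2}\right)^j .
\end{equation}
For $n=2,3,4$ these are the form factors $F^{(j)}_{n\to n}$ of \cite{ABFKM}, where $u(a)/K^2$ appears as $1$, $1-Z^2$ and $B/A$, respectively. For the pentagon the dependence on $\eps$ cancels, as it does there. So the special values of the mass parameter that label the one-loop master integrals are the critical values of Section 3.1.

\subsection{The massless box}

For four lightlike legs, the nonzero Cayley entries are $y_1=Y_{13}$ and $y_2=Y_{24}$. There are $R=3$ critical points, with values
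\[
-y_1,\qquad -y_2,\qquad -\frac{y_1y_2}{y_1+y_2}.
\]
Let $I_2(y;d)$ be the massless bubble. The one-mass triangle equals $-\frac{2(d-3)}{(d-4)y}\,I_2(y;d)$, so (\ref{bdk}) becomes
\[
X(d)\equiv-\frac{(d-4)\,y_1y_2}{4(d-3)}\,I(d)-\frac{(d-4)(y_1+y_2)}2\,I(d+2)=I_2(y_1;d)+I_2(y_2;d).
\]
Since $I_2(y;d+2)=-\frac y{2(d-1)}\,I_2(y;d)$, we find
\begin{equation}
I_2(y_1;d)=\frac{2(d-1)\,X(d+2)+y_2\,X(d)}{y_2-y_1},
\end{equation}
and likewise for $y_2$. Each colour-ordered four-gluon amplitude of \cite{ABFKM} is therefore a combination of the scalar box in $d$, $d+2$ and $d+4$ dimensions.

\subsection{The two-loop vacuum graph}

Take three lines with $x_e=m_e^2$, and define
\[
\lambda=\sum_ex_e^2-2\sum_{e<e'}x_ex_{e'},\qquad w_1=x_2+x_3-x_1,\qquad v_1=x_2x_3 ,
\]
with $w_2,w_3,v_2,v_3$ obtained cyclically. The critical values are $-27\lambda/4$ and the three values $27v_e$, so $R=4$. The subsectors are products of tadpoles, $I_{\{e\}}(d)=\Gamma(1-d/2)^2\,v_e^{d/2-1}$.

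Here $U=\frac12\alpha^{\mathsf T}Q\alpha$, where $Q$ has zeros on the diagonal and ones elsewhere. Apply Green's identity for the operator $\partial^{\mathsf T}Q^{-1}\partial$ to $U^{-d/2}$ and $e^{-x\cdot\alpha}$. This gives the known recurrence \cite{Tarasov} in the form
\[
X(d)\equiv-\frac{d(d-1)\,I(d+2)+\lambda\,I(d)}{\Gamma(1-d/2)^2}=\sum_ew_e\,v_e^{d/2-1}.
\]
Two further shifts isolate each term:
\begin{equation}
I_{\{1\}}(d)=\Gamma(1-d/2)^2\;\frac{X(d+4)-(v_2+v_3)\,X(d+2)+v_2v_3\,X(d)}{w_1(v_1-v_2)(v_1-v_3)} .
\end{equation}
The ratios of Gamma functions are rational in $d$. The right side is thus a rational combination of $I(d),\dots,I(d+6)$, in agreement with (\ref{main}).

\subsection{Banana graphs}

For the $L$-loop banana graph with independent masses and generic momentum, $R=2^{L+1}-1$ \cite{KK,BBKP}. Contracting one line gives a product of tadpoles, with $r_{\{e\}}=1$. Contracting two lines gives zero. The top tower therefore has length $r_\emptyset=2^{L+1}-L-2$.

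For the two-loop sunrise, the four top-sector master integrals can be taken to be $I(d)$, $I(d+2)$, $I(d+4)$ and $I(d+6)$. Adding the next three shifts replaces the tadpoles as well.

\appendix

\section{Kinematics}

\noindent
{\bf Massless lines in class (B):}

Regard $G$ as an electrical network with resistances $\alpha_e$, into which the momenta $p_v$ are injected as currents. Let $\rho_{vw}$ be the effective resistance between two vertices, and $\bar l_e$ the resulting current in line $e$. For a line $e$ from $v$ to $w$, the standard Kirchhoff formulas are
\begin{gather*}
\frac FU=\sum_{e'}m_{e'}^2\alpha_{e'}-\sum_{\{x,y\}\subset V}p_x\cdot p_y\;\rho_{xy},\qquad
\partial_e\frac FU=m_e^2+\bar l_e^{\,2},\\
\frac{\theta_eU}U=1-\frac{\rho_{vw}}{\alpha_e},\qquad
\alpha_e\bar l_e=\frac12\sum_{x\in V}(\rho_{wx}-\rho_{vx})\,p_x .
\end{gather*}
As variables $z_i$ we take the squared masses and the products $-p_x\cdot p_y$ for unordered pairs of distinct vertices in $V$. The $\varphi_i$ belonging to these products are the $\rho_{xy}$. The squares $p_x^2$ are linear in $z$ by momentum conservation.

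Let $m_e=0$ and $v,w\in V$. From $\theta_e\Psi=\theta_eU/U+\kappa\,\theta_e(F/U)$ we get
\begin{equation}
\alpha_e=\alpha_e\,\theta_e\Psi+\rho_{vw}-\kappa\,(\alpha_e\bar l_e)^2 . \label{masslessline}
\end{equation}
Both $\rho_{vw}$ and $(\alpha_e\bar l_e)^2$ are polynomials in $z$ and $\varphi$. This proves (\ref{recover}).

If $e\in T(a)$, then $v\neq w$, since $U$ vanishes when the parameter of a self-loop is zero. The coefficient of $-p_v\cdot p_w$ in $F$ is
\begin{equation}
U\rho_{vw}=\alpha_e\,(U-\theta_eU). \label{masslike}
\end{equation}
It vanishes at $\alpha_e=0$, and its derivative in $\alpha_e$ there is $U$. These are the two facts used in Section 3.2.

\medskip\noindent
{\bf Regularity at integer powers:}

We work at Euclidean kinematics, or in class (A) at sufficiently large masses. Identities with rational coefficients extend to other regions by analytic continuation. Scaleless integrals are zero.

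We need to know that no pole of $I_\nu(d)$ at integer $\nu$ persists for all $d$. In class (A), the Schwinger integral divided by $\prod_e\Gamma(\nu_e)$ is regular near any given $\nu$ once $\mathrm{Re}\,d$ is sufficiently negative. In class (B), Speer \cite{Speer} showed that the poles lie on hyperplanes of ultraviolet or infrared type. For a one-particle irreducible graph, each of these involves $d$.

In class (C), the poles of the parametric integral are attached to the facets of the Newton polytope of $\G$ \cite{BFP}. Those that do not involve $d$ come from facets whose hyperplanes pass through the origin. Every $\alpha_e$ is a monomial of $\G$, so these are coordinate hyperplanes. Their poles are cancelled by $1/\Gamma(\nu_e)$.

\section{Special kinematics}

Section 4 uses only the conclusions of Section 3. It therefore applies to any other kinematics for which one can verify that there are $R$ nondegenerate critical points with distinct values. For the basis of Section 4.4, the values need to be distinct only within each sector.

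The main result cannot hold for all kinematics. Consider the bubble with masses $0<m_1<m_2$, at the Euclidean point $p^2=m_2^2-m_1^2$. Then $b_1=0$ and $b_2=1/(2m_2^2)$. Let $A_i(d)=\Gamma(1-d/2)(m_i^2)^{d/2-1}$ be the tadpoles. Equation (\ref{bdk}) becomes
\[
2m_2^2\,I(d)=A_1(d)+(1-d)\,I(d+2).
\]
So all shifts of $I$ lie in the span of $I$ and $A_1$.

Suppose that $A_2$ lay in this span. The two tadpoles are independent over the rational functions of $d$. We would then have $I=f_1A_1+f_2A_2$, with $f_1,f_2$ rational and $f_2\neq0$. The recurrence would require
\[
d\,f_2(d)=(d-1)\,f_2(d+2).
\]
This forces $f_2$ to grow as $d^{1/2}$, which is impossible for a rational function. Hence $A_2$ is not a combination of shifted bubbles at this point.

\end{document}
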